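# The classification of linear maps sending rank-k projections to projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear maps between spaces of self-adjoint finite-rank operators that send every projection of rank k to a projection. We assume neither injectivity nor any bound on the rank of the images. Let n be the dimension of the source Hilbert space. For 5 ≤ n < ∞ and 2 ≤ k ≤ n−2 we classify all such maps: they are built from Clifford modules and unitary representations of the queer Lie superalgebra. For n = ∞ we give a normal form for every k. In all remaining cases with n ≥ 3 we prove that the classification problem is wild.

## 1. Introduction

Let $H,K$ be complex Hilbert spaces, let $n=\dim H\le\infty$, and let $1\le k<n$. Write $\mathcal F_s(H)$ for the self-adjoint finite-rank operators on $H$. This real vector space is spanned by the projections of rank $k$.

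A **$k$-preserver** is a linear map $\phi:\mathcal F_s(H)\to\mathcal F_s(K)$ that sends every projection $P$ of rank $k$ to a projection. By continuity on finite-dimensional Grassmannians, the rank $m$ of $\phi(P)$ does not depend on $P$.

### Earlier results

Wigner's theorem, and its extensions to Grassmannians by Molnár [8] and Gehér [6], describe transformations that extend to $k$-preservers with $m=k$. Linear versions with $m=k$ and an injectivity assumption were proved by Aniello and Chruściński [1] and by Pankov [9]. The strongest results known to us for general $m$ are the following.

* Pankov [9] treated $n=\infty$, assuming that $\phi$ is injective on rank-$k$ projections and that the ranges of any two of their images meet in dimension at least $m-k$.
* Plevnik [10] treated $n=2$, and also the case $m\le k\le n/2$. He gave nonstandard examples for larger $m$ and left the general problem open.

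(Theorem 5.1 of [10] is also stated for $n<2k$. In that range one should assume $m\le n-k$, as the map $P\mapsto(I-P)\oplus(I-P)$ with $n=3$, $k=2$ shows.)

The recent work of Plevnik and Rani [11] on Schatten isometries concerns $m=k$. Cui, Wu and Yuan [5] classify special families of the related real-linear unitary preservers, including families of spin-factor type.

This paper treats every pair $(n,k)$ with $n\ge3$, for arbitrary $m$.

| Range | Result |
|---|---|
| $5\le n<\infty$ and $2\le k\le n-2$ | complete list (Theorem A) |
| $n=\infty$, any $k$ | normal form (Theorem B) |
| $3\le n<\infty$ and $k\in\{1,n-1\}$, or $(n,k)=(4,2)$ | wild (Theorem C) |

### The finite-dimensional classification

Let $n<\infty$. We may then assume $\dim K<\infty$. Every $k$-preserver is an orthogonal direct sum of irreducible ones, uniquely up to order and unitary equivalence. The *complement* of $\phi$ is the $k$-preserver $P\mapsto I-\phi(P)$. Put
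$$\nu=2k-n,\qquad \mathcal A=\{S\in M_n:S=S^*,\ \operatorname{tr}S=\nu\},\qquad \mathcal G=\{S\in\mathcal A:S^2=I\}.$$
The set $\mathcal G$ affinely spans $\mathcal A$. The formula $F(2P-I)=2\phi(P)-I$ identifies $k$-preservers with affine maps $F:\mathcal A\to\mathcal F_s(K)$ such that $F(S)^2=I$ on $\mathcal G$. We use this identification throughout.

For a Hermitian matrix $\rho$, and for $\lambda\in\mathbb R^n$, define
$$\kappa(\rho)=\sup_{S\in\mathcal A}\operatorname{tr}\rho(I-S^2),\qquad
\kappa(\lambda)=\sup_{h\in\mathbb R^n,\ \sum h_i=\nu}\ \sum_i\lambda_i(1-h_i^2).$$
Both lie in $[0,\infty]$. They agree when $\rho$ has eigenvalues $\lambda$. Indeed, $\kappa(\lambda)<\infty$ forces $\lambda_i+\lambda_j\ge0$ for $i\ne j$, so off-diagonal entries of $S$ cannot increase the supremum.

Write $|\lambda|=\sum\lambda_i$. If $\lambda_1\ge\dots\ge\lambda_n$, minimizing a quadratic form on a hyperplane gives
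$$\kappa(\lambda)=\begin{cases}
|\lambda|&\text{if }\lambda_n=0,\text{ or if }\lambda_{n-1}>0>\lambda_n\text{ and }\sum\lambda_i^{-1}=\nu=0,\\
|\lambda|-\nu^2/\sum\lambda_i^{-1}&\text{if }\lambda_n>0,\text{ or if }\lambda_{n-1}>0>\lambda_n\text{ and }\sum\lambda_i^{-1}<0,\\
\infty&\text{otherwise.}\end{cases}\tag{1.1}$$
Let
$$\Lambda=\{\lambda\in\mathbb R^n:\ \lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0},\text{ and }\lambda_i=\lambda_{i+1}\text{ only if }\lambda_i=0\}.$$

Write $\{a,b\}=ab+ba$. Our building blocks are pairs of operator-valued linear maps $e,f$ on matrices satisfying, for some $z\in\mathbb R$,
$$\begin{gathered}[e(X),e(Y)]=e([X,Y]),\qquad [e(X),f(Y)]=f([X,Y]),\\ \{f(X),f(Y)\}=e(\{X,Y\})+2z\operatorname{tr}X\operatorname{tr}Y.\end{gathered}\tag{1.2}$$
For $z=0$ these are the relations of the queer Lie superalgebra $\mathfrak q(n)$. The pair is *unitary* if $e$ and $f$ preserve adjoints. A *highest weight vector* of weight $\lambda$ is a nonzero vector that is killed by $e(E_{ij})$ and $f(E_{ij})$ for $i<j$, and on which $e(E_{ii})$ acts by $\lambda_i$.

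**Proposition 1.** *Let $\lambda\in\Lambda$ and $\kappa(\lambda)<\infty$. There is a unitary pair $(e_\lambda,f_\lambda)$ on a finite-dimensional Hilbert space $V_\lambda$, generated by a highest weight vector of weight $\lambda$, such that*
$$f_\lambda(S)^2=\kappa(\lambda)I\qquad(S\in\mathcal G).$$
*Here $e_\lambda$ is defined on $\mathfrak{gl}_n$. The map $f_\lambda$ is defined on $\mathfrak{gl}_n$ if $\nu\ne0$, and on $\mathfrak{sl}_n$ if $\nu=0$.*

An **admissible datum** $D$ consists of a Hermitian $n\times n$ matrix $\rho$ and a family $(\lambda^u)_{u\in\mathbb R\setminus\{0\}}$ in $\Lambda$, with only finitely many nonzero members, such that
$$\kappa(\rho)+\sum_u|u|\,\kappa(\lambda^u)\le1.\tag{1.3}$$
A nonnegative quadratic polynomial is a sum of squares of real affine functions. So we can write
$$1-\sum_u|u|\kappa(\lambda^u)+\operatorname{tr}\rho(S^2-I)=\sum_j\ell_j(S)^2\qquad(S\in\mathcal A).$$
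Choose mutually anticommuting self-adjoint unitaries $\gamma_j$ and $\gamma_u$ (for $\lambda^u\neq0$) on a nonzero finite-dimensional Hilbert space $\Sigma$. Let $X^{(u)}$ be $X$ for $u>0$ and the transpose $X^T$ for $u<0$. On $\Sigma\otimes\bigotimes_{\lambda^u\ne0}V_{\lambda^u}$ define
$$F_D(S)=\sum_j\ell_j(S)\,\gamma_j+\sum_{u}|u|^{1/2}\,\gamma_u\otimes f_{\lambda^u}(S^{(u)}),\tag{1.4}$$
where each operator acts on its own tensor factor. The summands anticommute, so $F_D(S)^2=I$ on $\mathcal G$.

**Theorem A.** *Let $5\le n<\infty$ and $2\le k\le n-2$. Up to unitary equivalence and complementation, all irreducible summands of $F_D$ coincide and depend only on $D$. This gives a bijection from admissible data to irreducible $k$-preservers modulo unitary equivalence and complementation.*

For example, let $\mathsf T$ be the flip on $\mathbb C^n\otimes\mathbb C^n$. Then
$$F(S)=\tfrac12\big((1+i)S\otimes I+(1-i)I\otimes S\big)\mathsf T\tag{1.5}$$
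is a $k$-preserver with $m=\binom n2+k$. Its datum has $\rho=0$ and the single nonzero weight $\lambda^{1/2}=(2,0,\dots,0)$.

### The normal form and the wild cases

**Theorem B.** *Suppose that $k\ge2$ and $n>k+m$, or that $k=1$ and $n>3m$. In particular, $n=\infty$ is allowed for all $k,m$. Then every $k$-preserver with image rank $m$ has the form*
$$\phi(A)=\sum_{i=1}^pU_iAU_i^*+\sum_{j=1}^qV_jAV_j^*+\frac{\operatorname{tr}A}{k}P_0,\tag{1.6}$$
*where:*

* *the $U_i:H\to K$ are linear isometries with mutually orthogonal ranges;*
* *the $V_j:H\to K$ are conjugate-linear isometries with mutually orthogonal ranges;*
* *$P_0$ is a finite-rank projection orthogonal to all these ranges;*
* *$U_iH\perp V_jH$ if $k\ge2$, while $U_ix\perp V_jx$ for every $x$ if $k=1$.*

*Conversely, every such map is a $k$-preserver.*

For $k\ge2$ the bound is sharp, as $P\mapsto I-P$ shows when $n=k+m$. We do not claim that the constant $3$ is optimal. The weaker orthogonality condition for $k=1$ is necessary. If $J$ is antiunitary and $J^2=-I$, then $P\mapsto P+JPJ^*$ sends rank-one projections to rank-two projections.

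**Theorem C.** *Let $3\le n<\infty$ and $k\in\{1,n-1\}$, or let $(n,k)=(4,2)$. There is an integer $d$ with the following property. To each pair $T=(T_1,T_2)$ of Hermitian contractions on any $\mathbb C^N$ one can assign a $k$-preserver $\phi_T$ with $K=\mathbb C^d\otimes\mathbb C^N$, so that the intertwiners from $\phi_T$ to $\phi_{T'}$ are exactly the operators $I_d\otimes R$ with $RT_i=T_i'R$ for $i=1,2$.*

In these cases, a list of irreducible $k$-preservers would therefore contain a classification of irreducible pairs of Hermitian matrices up to unitary similarity. This is the standard wild problem.

We also obtain a Wigner theorem between Grassmannians of different ranks, with no linearity assumption.

**Corollary D.** *Let $\dim H=\infty$. Suppose that a map from the rank-$k$ projections on $H$ to the rank-$m$ projections on $K$ multiplies Hilbert–Schmidt distances by a constant $c$. Then it has the form (1.6), with $c^2=p+q$. In particular, every isometry is $P\mapsto UPU^*+P_0$ for a linear or conjugate-linear isometry $U$.*

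## 2. The building blocks

We prove Proposition 1. Let $\mathcal U_z$ be the algebra defined by (1.2) for $X,Y\in\mathfrak{gl}_n$, with the involution $e(X)^*=e(X^*)$, $f(X)^*=f(X^*)$. It is the enveloping algebra of a central extension of $\mathfrak q(n)$ with the central generator specialized. Hence the Poincaré–Birkhoff–Witt (PBW) theorem applies.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The natural $\mathfrak q(n)$-module is given by $e(X)=1\otimes X$ and $f(X)=\sigma_1\otimes X$. It is unitary, and so are its graded tensor powers. We use two theorems of Sergeev; see also [4, Chapters 2 and 3].

* **(S1)** [13] Every partition with at most $n$ nonzero parts, all distinct, is the weight of a highest weight vector in a graded tensor power of the natural module. We call such partitions *strict*.
* **(S2)** [12] The algebra $\mathcal U_0$ has an even central element that acts on every highest weight vector of weight $\mu$ by $\sum\mu_i^3$.

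If $M$ is a $\mathcal U_z$-module, then
$$1\otimes e(X),\qquad \sigma_1\otimes f(X)+c\,(\operatorname{tr}X)\,\sigma_2\otimes1\tag{2.1}$$
make $\mathbb C^2\otimes M$ a $\mathbb Z_2$-graded $\mathcal U_{z+c^2}$-module. For real $c$ this construction preserves unitarity.

**The contravariant form.** We use a version of the Shapovalov form; compare [7]. Let $M(\lambda,z)$ be the universal module generated by a highest weight vector of weight $\lambda$. Its top weight space is the Clifford algebra of
$$q_{\lambda,z}(h)=\sum\lambda_ih_i^2+z\Big(\sum h_i\Big)^2.$$
Let $\tau$ be the canonical trace on this algebra: $\tau(1)=1$, and $\tau$ kills antisymmetrized products of positive length.

Let $\omega:\mathcal U_z\to\mathbb C$ be the PBW projection to this Clifford algebra, followed by $\tau$. Then $\omega(y^*x)$ defines an invariant Hermitian form on $M(\lambda,z)$. Its weight spaces are mutually orthogonal, and its radical $\operatorname{Rad}$ is a submodule. In a PBW basis, the matrices of the generators and the Gram matrices of the weight spaces depend polynomially on $(\lambda,z)$.

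**Strict partitions.** Let $\lambda$ be a strict partition and let $z\ge0$. Apply (2.1), with $c=\sqrt z$, to the module generated by the vector in (S1). The normalized trace on a graded Clifford module is $\tau$. So $\omega(x)$ is the normalized trace of the compression of $x$ to the top weight space. Hence the form is positive semidefinite, and $M(\lambda,z)/\operatorname{Rad}$ is finite-dimensional.

If $\lambda\in\Lambda$ has a repeated entry and $\kappa(\lambda)<\infty$, then (1.1) shows that $\lambda$ is a strict partition and $\kappa(\lambda)=|\lambda|$. Taking $z=0$ proves the proposition in this case.

**Deformation.** Now let $\lambda\in\Lambda$ be strictly decreasing. Write $\lambda+a=\lambda+a(1,\dots,1)$, and let $\Pi$ be the convex hull of the permutations of $\lambda$.

The pairs $(a,z)$ for which $\lambda+a$ is a strict partition and $z\ge0$ are Zariski dense in $\mathbb R^2$. For these pairs, $M(\lambda+a,z)/\operatorname{Rad}$ is a finite-dimensional $\mathfrak{gl}_n$-module whose weights are below $\lambda+a$, and so lie in $\Pi+a$. The Gram matrices of all other weight spaces therefore vanish identically in $(a,z)$. Thus, for all $(a,z)$, the quotient has its weights in $\Pi+a$, and its dimension is bounded.

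Let $\Omega$ be the open convex set of pairs $(a,z)$ for which $q_{\lambda+a,z}$ is positive definite. We claim that every Gram matrix has constant rank on $\Omega$.

Fix $(a,z)\in\Omega$ and approach it by points where all the ranks are maximal. Along a subsequence the radicals converge, weight space by weight space, to a submodule $R'\subset\operatorname{Rad}$ of $M=M(\lambda+a,z)$. Suppose $R'\ne\operatorname{Rad}$. The finite-dimensional module $\operatorname{Rad}/R'$ then has a highest weight vector, of some dominant weight $\mu\in\Pi+a$. The form is definite on the top weight space, so $\mu\ne\lambda+a$.

Apply (2.1) to $M/R'$ with $c^2=-z$. The resulting $\mathfrak q(n)$-module is generated by highest weight vectors of weight $\lambda+a$, and it contains one of weight $\mu$. By (S2),
$$\sum\mu_i^3=\sum(\lambda_i+a)^3.$$
The Hessian of $\sum x_i^3$ in a direction $h\ne0$ with $\sum h_i=0$ is $6\sum x_ih_i^2$. It is positive at the vertices of $\Pi+a$, hence throughout $\Pi+a$. So $\sum x_i^3$ is strictly convex there, and $\mu$ must be a vertex. Being dominant, $\mu$ equals $\lambda+a$. This contradiction proves the claim.

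The signature is therefore constant on $\Omega$. Since $\Omega$ contains pairs of the strict-partition type, the form is positive semidefinite on $\overline\Omega$.

**Conclusion.** If $\nu\ne0$, put $z=(\kappa(\lambda)-|\lambda|)/\nu^2$. Then $q_{\lambda,z}\ge0$ on the hyperplane $\sum h_i=\nu$, hence everywhere. Thus $(0,z)\in\overline\Omega$. Take $V_\lambda=M(\lambda,z)/\operatorname{Rad}$. For $S\in\mathcal G$ we get $f(S)^2=|\lambda|+z\nu^2=\kappa(\lambda)$.

If $\nu=0$, then $\kappa(\lambda)=|\lambda|$, and $\sum\lambda_ih_i^2\ge0$ whenever $\sum h_i=0$. For each $a>0$ we therefore have $(a,z)\in\Omega$ for large $z$. As $a\to0$, the corresponding unitary modules have bounded dimension and bounded weights. So each $e(X)$ stays bounded. Each $f(X)$ with $X$ traceless and Hermitian stays bounded too, because $f(X)^2=e(X^2)$. Pass to a limit of these operators and of unit highest weight vectors, and take the submodule generated by the limit vector. ∎

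## 3. The Lie superalgebra attached to a preserver

In Sections 3 and 4 we assume $5\le n<\infty$ and $2\le k\le n-2$.

**Lemma 2.** *Every polynomial of degree at most two on $\mathcal A$ that vanishes on $\mathcal G$ equals $\operatorname{tr}C(S^2-I)$ for a unique $C\in M_n$.*

*Proof.* These polynomials form a $U(n)$-module $\mathcal I$. Since $\mathcal G$ affinely spans $\mathcal A$, taking quadratic parts embeds $\mathcal I$ in
$$\operatorname{Sym}^2\mathfrak{sl}_n=\mathbb C\oplus\mathfrak{sl}_n\oplus V(2,0,\dots,0,-2)\oplus V(1,1,0,\dots,0,-1,-1).$$
Each of the last two irreducible modules occurs only once among the polynomials of degree at most two. They contain $S_{n1}^2$ and $S_{n1}S_{n-1,2}-S_{n2}S_{n-1,1}$, respectively.

Since $2\le k\le n-2$, some element of $\mathcal G$ interchanges the basis vectors numbered $1,n$ and those numbered $2,n-1$. Neither polynomial vanishes there, so $\dim\mathcal I\le n^2$. Finally, $C\mapsto\operatorname{tr}C(S^2-I)$ is injective, because the anticommutators of traceless matrices span $M_n$. ∎

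Let $F$ be a $k$-preserver. By Lemma 2, $F(S)^2-I=\Theta(S^2-I)$ on $\mathcal A$ for a unique linear map $\Theta:M_n\to\operatorname{End}K$. Put $s=\nu/n$ and write $F(sI+X)=B+\psi(X)$. Extend $\psi$ complex-linearly to $\mathfrak{sl}_n$. Comparing degrees in $X$ gives
$$\{\psi(X),\psi(Y)\}=\Theta(\{X,Y\}),\quad \{B,\psi(X)\}=2s\Theta(X),\quad B^2=I-(1-s^2)\Theta(I).\tag{3.1}$$

Define a graded Lie superalgebra $\mathfrak g=\bigoplus_{a\ge1}\mathfrak g_a$, in which $\mathfrak g_a$ has the parity of $a$, by
$$\mathfrak g_a=\begin{cases}\mathfrak{sl}_n\,t^a&a\text{ odd},\\ \mathfrak{gl}_n\,t^a&a\text{ even},\end{cases}\qquad [Xt^a,Yt^b]=(XY-(-1)^{ab}YX)\,t^{a+b}.$$
It is generated by $\mathfrak g_1$. The next lemma is where $n\ge5$ is needed. Its proof adapts the classical manipulations with Steinberg relations.

**Lemma 3.** *All relations among the generators $\mathfrak g_1$ of $\mathfrak g$ follow from those of degree two.*

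*Proof.* Let $\mathfrak L$ be the Lie superalgebra generated by $\mathfrak g_1$ subject to the relations of degree two. The surjection $\mathfrak L\to\mathfrak g$ is $GL_n$-equivariant and is bijective in degrees $1$ and $2$. Let $d\ge3$. Assume that the map is bijective in degrees below $d$, and identify those components.

Write $x_{ij}^a=E_{ij}t^a$ for $i\ne j$ and $a<d$.

*Step 1: the weights of $\mathfrak L_d$ are roots or zero.* It suffices to show that $[x_{ij}^a,x_{pq}^b]=0$ when $a+b=d$, $j\ne p$ and $q\ne i$. We may assume $b\ge2$. Choose $r\notin\{i,j,p,q\}$. Then $x_{pq}^b=[x_{pr}^1,x_{rq}^{b-1}]$, and both factors have zero bracket with $x_{ij}^a$ by the induction hypothesis.

*Step 2: the root spaces of $\mathfrak L_d$ are one-dimensional.* Fix $i\ne l$. For $j\notin\{i,l\}$ and $1\le a<d$, put $y(j,a)=[x_{ij}^a,x_{jl}^{d-a}]$. If $j\ne r$ and $a<b$, the Jacobi identity gives
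$$y(j,a)=[x_{ij}^a,[x_{jr}^{b-a},x_{rl}^{d-b}]]=[x_{ir}^b,x_{rl}^{d-b}]=y(r,b).$$
There are at least three choices of $j$ and at least two of $a$. Hence all the $y(j,a)$ equal a single element $y$.

The root space is spanned by $y$ and the brackets $[ht^a,x_{il}^b]$ with $h$ diagonal and $a+b=d$. If $b\ge2$, expanding $x_{il}^b=[x_{ij}^1,x_{jl}^{b-1}]$ shows that this bracket is a multiple of $y$.

If $b=1$, write $ht^a$ as a linear combination of the elements
$$[x_{pq}^1,x_{qp}^{a-1}]=(E_{pp}+(-1)^aE_{qq})t^a,\qquad\{p,q\}\ne\{i,l\}.$$
The Jacobi identity then expresses $[ht^a,x_{il}^1]$ through brackets of two off-diagonal matrix units. These are multiples of $y$.

*Step 3: invariants.* By Steps 1 and 2, the kernel of $\mathfrak L_d\to\mathfrak g_d$ has only the weight zero, so it is a trivial $GL_n$-module. Since $\mathfrak L_d$ is a quotient of $\mathfrak g_1\otimes\mathfrak g_{d-1}$, its invariants have dimension at most one. For even $d$ they map onto $\mathbb C\,It^d$, so the kernel is zero.

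For odd $d$, let $\chi$ be an invariant functional on $\mathfrak L_d$. Then $\chi([Xt^a,Yt^{d-a}])=c_a\operatorname{tr}XY$ for some constants $c_a$. As $a(d-a)$ is even, we have $c_{d-a}=-c_a$. The Jacobi identity for $x_{12}^a,x_{23}^b,x_{31}^{d-a-b}$ gives $c_{a+b}=c_a+c_b$ whenever $a+b<d$. Thus $(d-1)c_1=-c_1$, and $\chi=0$. By complete reducibility, the kernel is again zero. ∎

We now split $\psi$ into anticommuting pieces. This is analogous to the description of modules over queer map superalgebras by evaluation modules [3]. Here positivity gives a direct argument.

**Proposition 4.** *There is a unique finitely supported family of adjoint-preserving linear maps $\psi_u:\mathfrak{sl}_n\to\operatorname{End}K$ and $\Theta_u:\mathfrak{gl}_n\to\operatorname{End}K$, indexed by $u\in\mathbb R$, such that $\psi=\sum\psi_u$ and*
$$\begin{aligned}\{\psi_u(X),\psi_v(Y)\}&=\delta_{uv}\,\Theta_u(\{X,Y\}),\\ [\Theta_u(X),\psi_v(Y)]&=\delta_{uv}\,u\,\psi_u([X,Y]),\\ [\Theta_u(X),\Theta_v(Y)]&=\delta_{uv}\,u\,\Theta_u([X,Y]).\end{aligned}\tag{3.2}$$
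*These operators lie in the algebra generated by the range of $F$. Moreover,*
$$\{B,\psi_u(X)\}=2s\Theta_u(X),\quad[B,\Theta_u(Y)]=0,\quad B^2=I-(1-s^2)\sum_u\Theta_u(I).\tag{3.3}$$

*Proof.* By (3.1) and Lemma 3, the map $Xt\mapsto\psi(X)$ extends uniquely to a representation $\pi$ of $\mathfrak g$ on $K$. This means that brackets of two odd elements go to anticommutators, and the other homogeneous brackets go to commutators. Induction on $a$ gives $\pi(Xt^a)^*=\pi(X^*t^a)$. Also,
$$B\pi(Xt^a)-(-1)^a\pi(Xt^a)B=s(1-(-1)^a)\pi(Xt^{a+1}).\tag{3.4}$$
Indeed, the right side comes from the odd derivation $s\operatorname{ad}(It)$ of $\mathfrak g$. So both sides satisfy the graded Leibniz rule, and they agree on $\mathfrak g_1$.

For $p\in\mathbb C[x]$ put $\psi_{[p]}(X)=\pi(Xt\,p(t^2))$ and $\Theta_{[p]}(Y)=\pi(Yt^2p(t^2))$. The space $J=\{p:\psi_{[p]}=0\}$ has finite codimension. It is an ideal, because $[\Theta(X),\psi_{[p]}(Y)]=\psi_{[xp]}([X,Y])$. Taking anticommutators shows that $\Theta_{[p]}=0$ for $p\in J$.

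Let $X_\alpha$ be a Hermitian basis of $\mathfrak{sl}_n$. Then
$$(p,q)=\sum_\alpha\operatorname{tr}\big(\psi_{[p]}(X_\alpha)\psi_{[q]}(X_\alpha)^*\big)=\sum_\alpha\operatorname{tr}\Theta_{[p\bar q]}(X_\alpha^2)$$
is an inner product on $\mathbb C[x]/J$ for which multiplication by $x$ is self-adjoint. So $J$ is generated by a polynomial with simple real roots.

For each root $u$, let $p_u$ be the Lagrange polynomial equal to $1$ at $u$ and $0$ at the other roots. Set $\psi_u=\psi_{[p_u]}$ and $\Theta_u=\Theta_{[p_u]}$, and let both be zero for all other $u$. Now (3.2) follows from the bracket of $\mathfrak g$, and (3.3) follows from (3.1) and (3.4).

For uniqueness, any family satisfying (3.2) defines a representation of $\mathfrak g$ by
$$Xt^{2j+1}\mapsto\sum_uu^j\psi_u(X),\qquad Yt^{2j+2}\mapsto\sum_uu^j\Theta_u(Y).$$
If $\sum\psi_u=\psi$, this representation is $\pi$. It determines the family by a Vandermonde argument. ∎

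## 4. Proof of Theorem A

**The datum of an irreducible preserver.** Let $F$ be irreducible. By (3.2) and (3.3), $\Theta_0(Y)$ commutes with the range of $F$. Hence $\Theta_0(Y)=\operatorname{tr}(\rho Y)I$ for a Hermitian matrix $\rho$. For $u\ne0$ put
$$e_u(X)=|u|^{-1}\Theta_u(X^{(u)}),\qquad f_u(X)=|u|^{-1/2}\psi_u(X^{(u)}).$$
Each pair satisfies (1.2), with $f_u$ defined on $\mathfrak{sl}_n$. The operators $e_u(E_{ii})$ are self-adjoint and commute. Let $K_\mu$, for $\mu=(\mu^u)_{u\ne0}$, be their joint eigenspaces.

Call $e_u(E_{ij})$ and $f_u(E_{ij})$ *raising* if $i<j$ and *lowering* if $i>j$. Call the remaining generators *neutral*: these are $B$, $\psi_0(X)$, $\Theta_0(Y)$, and $e_u(h),f_u(h)$ for diagonal $h$. Using only (3.2) and (3.3), every word in the generators can be rewritten as a linear combination of words of the form
$$(\text{lowering word})(\text{neutral word})(\text{raising word}).\tag{4.1}$$

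Choose a weight $\lambda$ that maximizes $-\sum_{u,i}i\,\lambda_i^u$. The raising operators kill $K_\lambda$. Conversely, let $\xi\ne0$ be any weight vector killed by them. It generates $K$, so (4.1) shows that $\xi\in K_\lambda$ and that $\xi$ generates $K_\lambda$ under the neutral operators. Thus $\lambda$ is unique, and the neutral operators act irreducibly on $K_\lambda$. We call $(\rho,\lambda)$ the *datum* of $F$.

**The datum is admissible.** The representation theory of $\mathfrak{sl}_2$ gives $\lambda_i^u-\lambda_{i+1}^u\in\mathbb Z_{\ge0}$. Suppose this difference is zero. Then $e_u(E_{i+1,i})$ kills $K_\lambda$, and hence so does
$$[e_u(E_{i+1,i}),f_u(E_{ii}-E_{i+1,i+1})]=2f_u(E_{i+1,i}).$$
Taking the anticommutator with $f_u(E_{i,i+1})$ gives $\lambda_i^u+\lambda_{i+1}^u=0$. Therefore $\lambda^u\in\Lambda$.

Let $a\in\mathbb R$, let $X$ be traceless and Hermitian, and let the $h^u$ be real traceless diagonal matrices. The self-adjoint operator
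$$aB+\psi_0(X)+\sum_{u\ne0}\psi_u(h^u)\tag{4.2}$$
preserves each $K_\mu$. By (3.2) and (3.3), its square on $K_\mu$ is the scalar
$$Q_\mu=a^2+\operatorname{tr}\rho\big((X+asI)^2-a^2I\big)+\sum_{u\ne0}|u|\sum_i\mu_i^u\big((h_i^u+as)^2-a^2\big).\tag{4.3}$$
So $Q_\lambda\ge0$. Setting $a=1$ and taking the infimum over $X$ and the $h^u$ gives exactly (1.3).

**The datum determines $F$ up to sign.** The operators (4.2) make $K_\lambda$ an irreducible self-adjoint Clifford module for the positive semidefinite form $Q_\lambda$. This form depends only on the datum, and its null vectors act by zero. Such a module is unique up to unitary equivalence and a simultaneous change of sign of all generators.

Replacing $F$ by its complement $-F$ makes that change of sign and preserves the datum. So, given two irreducible preservers with the same datum, we may assume that their top Clifford modules are unitarily equivalent.

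Choose corresponding unit vectors $\xi,\xi'$ in these modules. By (4.1), $\langle x\xi,\xi\rangle=\langle x\xi',\xi'\rangle$ for every polynomial $x$ in the generators, since only purely neutral terms contribute. Hence $x\xi\mapsto x\xi'$ is a unitary equivalence.

**Every admissible datum occurs.** For $F_D$ put
$$\psi_0(X)=\sum_j\big(\ell_j(sI+X)-\ell_j(sI)\big)\gamma_j,\qquad\Theta_0(Y)=\operatorname{tr}(\rho Y)I,$$
and, when $\lambda^u\ne0$,
$$\psi_u(X)=|u|^{1/2}\gamma_u\otimes f_{\lambda^u}(X^{(u)}),\qquad\Theta_u(Y)=|u|\,1\otimes e_{\lambda^u}(Y^{(u)}).$$
These maps satisfy (3.2), so they form the family of Proposition 4.

Let $\xi_u$ be the generating highest weight vector of $V_{\lambda^u}$. The subspace $\Sigma\otimes\bigotimes\xi_u$ has weight $(\lambda^u)$, is killed by the raising operators, and generates the whole space. Its projection to each irreducible summand is therefore nonzero. So every irreducible summand has datum $D$. ∎

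## 5. Small image rank, and Theorem B for $k\ge2$

**Corollary 5.** *Under the hypotheses of Theorem A, let $\phi$ be irreducible and not constant on rank-$k$ projections. Suppose that $m<\min\{\binom n2,2^{n-2}\}$. Up to unitary equivalence and transposition of $P$, the map $\phi$ is one of*
$$P\mapsto P,\qquad P\mapsto I-P,\qquad P\mapsto Q_1\otimes P+Q_2\otimes(I-P),$$
*where $Q_1,Q_2$ are noncommuting rank-one projections on $\mathbb C^2$. The image ranks are $k$, $n-k$ and $n$.*

Example (1.5) shows that $\binom n2$ has the correct order of growth.

*Proof.* Fix a diagonal $S\in\mathcal G$. Then $F(S)$ is one of the operators (4.2). Suppose that $K_\mu\ne0$ and that $Q_\mu$ has rank $r\ge2$. Then $\dim K_\mu\ge2^{\lfloor r/2\rfloor}$, and $F(S)$ anticommutes with a unitary on $K_\mu$. So $K_\mu$ contributes at least $2^{\lfloor r/2\rfloor-1}$ to $m$.

Suppose $\rho\ne0$, with eigenvalues $\rho_1\ge\dots\ge\rho_n$. By (1.1), $\rho_1+\rho_j>0$ for all $j$. So the form $\operatorname{tr}\rho X^2$ in (4.3) has rank at least $2n-2$, giving $m\ge2^{n-2}$. Hence $\rho=0$.

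By (4.3), $Q_\mu$ has rank at least two whenever $\mu$ has at least two nonzero coordinates $\mu_i^u$. The set of weights is invariant under permutations of each $\mu^u$. If $\lambda$ had two nonzero coordinates, its orbit would have at least $n(n-1)$ elements, and $m$ would be too large.

So there is just one nonzero $\lambda^u$, and it equals $(d,0,\dots,0)$ for a positive integer $d$. If $d\ge2$, the permutations of the weight $(d-1,1,0,\dots,0)$ give $m\ge\binom n2$. Thus $d=1$, and $|u|\le1$ by (1.3).

For this datum we may take $V_{\lambda^u}=\mathbb C^n$ with $e(X)=f(X)=X$, and
$$F_D(S)=\sqrt{1-|u|}\,\sigma_3\otimes I+\sqrt{|u|}\,\sigma_1\otimes S^{(u)}.$$
If $|u|<1$, this is the third map. If $|u|=1$, it splits into the first two. ∎

*Proof of Theorem B for $k\ge2$.* The converse statement and the case $m=0$ are clear. Let $m\ge1$, so that $k\le n-2$. If $n=4$, then $k=2$ and $m=1$, and $\phi$ is constant on rank-two projections by [10, Theorem 5.1].

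If $5\le n<\infty$, apply Corollary 5. Since $m<n-k$, every irreducible summand is constant, or is $P\mapsto P$, or is $P\mapsto P^T$. This gives (1.6).

Let $n=\infty$, and extend $\phi$ complex-linearly. On the operators supported in a sufficiently large finite-dimensional subspace $W$, we have
$$\phi=\pi_W+\pi'_W+k^{-1}\operatorname{tr}(\cdot)P_W.$$
Here $\pi_W$ is a $*$-homomorphism, $\pi'_W$ is a $*$-antihomomorphism, and the three terms act on mutually orthogonal subspaces. For orthonormal $x,y,z\in W$,
$$\pi_W(xz^*)=\phi(xy^*)\phi(yz^*),\qquad\pi'_W(xz^*)=\phi(yz^*)\phi(xy^*).$$
The operators $xz^*$ generate the matrix algebra. So the decompositions are compatible as $W$ grows, and they define a global decomposition with terms $\pi$, $\pi'$ and $P_0$.

Finally, fix a unit vector $x_0$ and an orthonormal basis $(\xi_i)$ of the range of $\pi(x_0x_0^*)$. The maps $U_ix=\pi(xx_0^*)\xi_i$ are isometries with orthogonal ranges, and $\pi(A)=\sum U_iAU_i^*$. In the same way, $\pi'$ yields the conjugate-linear isometries $V_j$. ∎

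## 6. Theorem B for $k=1$

Let $n>3m$, and extend $\phi$ complex-linearly. Inner products are linear in the first variable. Put $\Phi(x,y)=\phi(xy^*)$, and let $E_x$ be the range of $\Phi(x,x)$. Polarizing $\Phi(x,x)^2=\|x\|^2\Phi(x,x)$ gives
$$\Phi(x,y)^2=\langle x,y\rangle\Phi(x,y)\tag{6.1}$$
and
$$\begin{aligned}&\{\Phi(x,x),\Phi(v,v)\}+\{\Phi(x,v),\Phi(v,x)\}\\&\qquad=\|v\|^2\Phi(x,x)+\|x\|^2\Phi(v,v)+\langle x,v\rangle\Phi(v,x)+\langle v,x\rangle\Phi(x,v).\end{aligned}\tag{6.2}$$

For $w\in K$, the Hermitian form $r_w(x)=\langle\Phi(x,x)w,w\rangle$ is positive semidefinite. Its null space is $N_w=\{x:w\perp E_x\}$. For $v,v'\in N_w$ and $x\in H$,
$$\Phi(v,v')w=0,\qquad\Phi(v,x)w\in E_v,\qquad\Phi(x,v)w\in E_v.\tag{6.3}$$
The first assertion follows by polarization. For the second, let $w'\perp E_v$. Then $v\in N_{w+cw'}$ for every $c\in\mathbb C$, so $\langle\Phi(v,x)(w+cw'),w+cw'\rangle=0$. Comparing coefficients gives $\Phi(v,x)w\perp w'$. The third assertion is proved in the same way.

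### Step 1: removing the constant part

Let $v\in N_w$ be a unit vector. By (6.2),
$$r_w(x)=\|\Phi(v,x)w\|^2+\|\Phi(x,v)w\|^2.\tag{6.4}$$
The two vectors on the right are orthogonal by (6.1). Thus $N_w$ is the kernel of the real-linear map $x\mapsto\Phi(v,x)w+\Phi(x,v)w$ into $E_v$. Consequently, whenever $N_w\ne0$,
$$\operatorname{codim}N_w\le m.\tag{6.5}$$

Since $n>2m$, any two nonzero spaces $N_w$ meet nontrivially. Hence $Z=\bigcup_{v\ne0}E_v^\perp$ is a linear subspace of $K$. It is closed, because it contains a closed subspace of finite codimension.

Let $P_0$ be the projection onto $Z^\perp=\bigcap_{v\ne0}E_v$. Subtract $(\operatorname{tr}A)P_0$ from $\phi(A)$ and replace $K$ by $Z$. This does not increase $m$. We may now assume that (6.5) holds for every $w$, and that $m\ge1$.

### Step 2: linear sections have constant length

**Lemma 6.** *Let $N\subset H$ be a subspace with $\dim N>2m$. Let $g:N\to K$ be linear, with $g(x)\in E_x$ for all $x$. Then $\|g(x)\|/\|x\|$ is constant.*

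*Proof.* It suffices to prove that $g(x)\perp g(y)$ for orthonormal $x,y\in N$.

First suppose that $E_x\cap E_y=0$. Put $p=\Phi(x,x)$, $q=\Phi(y,y)$ and $a=\Phi(x,y)$. By (6.1) and (6.2), $a^2=0$ and $aa^*+a^*a=(p-q)^2$. Hence
$$\ker a=\operatorname{ran}a\oplus\ker(p-q)=\operatorname{ran}a\oplus(E_x+E_y)^\perp.$$
Polarizing $\Phi(z,z)g(z)=\|z\|^2g(z)$ gives $\Phi(z,z')g(z)=\langle z,z'\rangle g(z)$ on $N$. Thus $ag(x)=0$ and $a^*g(y)=0$. Since $g(x)\in E_x$, it follows that $g(x)\in\operatorname{ran}a$. So $g(x)\perp g(y)$.

For a general pair, choose a $2m$-dimensional subspace $W\subset N\cap x^\perp$ containing $y$. For a unit vector $w\in E_x$, the nonzero $y'\in W$ with $w\in E_{y'}$ lie in the null space of the positive semidefinite form $\|y'\|^2-r_w(y')$. This null space meets $N_w$ trivially, so it has dimension at most $m$.

Let $[w]$ vary over the projective space of $E_x$. We see that the semialgebraic set $\{y'\in W:E_x\cap E_{y'}\ne0\}$ has real dimension at most $2(m-1)+2m<4m$. Its complement is dense in $W$, and the claim follows by continuity. ∎

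### Step 3: splitting the map

Apply Lemma 6 to $v\mapsto\Phi(v,x)w$ on $N_w$, which has dimension greater than $2m$. It shows that the first term on the right of (6.4) is independent of the unit vector $v\in N_w$. Hence so is the second.

By polarization, the right sides of
$$\begin{aligned}\langle\Phi'(x,y)w_1,w_2\rangle&=\langle\Phi(v,y)w_1,\Phi(v,x)w_2\rangle,\\ \langle\Phi''(x,y)w_1,w_2\rangle&=\langle\Phi(x,v)w_1,\Phi(y,v)w_2\rangle\end{aligned}$$
are independent of the unit vector $v\in N_{w_1}\cap N_{w_2}$. They are sesquilinear in $(w_1,w_2)$, because any three spaces $N_w$ have a common unit vector. By (6.4), they define finite-rank operators such that $\Phi=\Phi'+\Phi''$ and $\Phi'(x,x),\Phi''(x,x)\ge0$.

Fix $y$ and $w$, and put $g(x)=\Phi'(x,y)w$. If $w_2\perp E_x$, then $\Phi(v,x)w_2=0$ by (6.3). So $g(x)\in E_x$ for all $x\in H$.

If $x\in N_w$, then (6.3) gives $\Phi''(x,y)w=0$. For such $x$ we therefore have $g(x)=\Phi(x,y)w$, and
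$$\|g(x)\|^2=\|x\|^2\langle\Phi'(y,y)w,w\rangle.$$
By Lemma 6 with $N=H$, this equality holds for every $x$. Thus $\Phi'(y,x)\Phi'(x,y)=\|x\|^2\Phi'(y,y)$. Polarizing in $x$ and $y$ gives
$$\Phi'(y_1,x_1)\Phi'(x_2,y_2)=\langle x_2,x_1\rangle\Phi'(y_1,y_2).$$

So $xy^*\mapsto\Phi'(x,y)$ defines a $*$-homomorphism. Applying the same argument to $A\mapsto\phi(A^T)$ shows that $\Phi''$ defines a $*$-antihomomorphism. As in Section 5, they are given by isometries $U_i$ and $V_j$.

For a unit vector $x$, the sum of the projections $\Phi'(x,x)$ and $\Phi''(x,x)$ is a projection exactly when they are orthogonal. This is the condition $U_ix\perp V_jx$. Theorem B is proved. ∎

*Proof of Corollary D.* A map between subsets of real inner product spaces that multiplies distances by a constant extends affinely to the affine hull. Here the affine hull is the hyperplane $\operatorname{tr}A=k$, so the map extends to a $k$-preserver. Apply Theorem B.

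For $k\ge2$, the equality $c^2=p+q$ is immediate. For $k=1$, fix a unit vector $x$. Since $\dim H=\infty$, there is a unit vector $y\perp x$ with $U_ix\perp V_jy$ and $U_iy\perp V_jx$ for all $i,j$. Comparing the images of $xx^*$ and $yy^*$ gives $c^2=p+q$. ∎

## 7. Proof of Theorem C

### 7.1. The cases $k=1$ and $k=n-1$

The linear bijection $A\mapsto\frac{\operatorname{tr}A}{n-1}I-A$ reduces the case $k=n-1$ to the case $k=1$. Put $J_{ij}=E_{ij}-E_{ji}$ and
$$C=\tfrac14(J_{12}\otimes I+J_{13}\otimes T_1+J_{23}\otimes T_2),\qquad U=\begin{pmatrix}I\\0\end{pmatrix},\qquad V=\begin{pmatrix}C\\(I-C^*C)^{1/2}\end{pmatrix}.$$
Then $U$ and $V$ are isometries. Since $\|C\|<1$, their ranges are complementary subspaces of $\mathbb C^{2n}\otimes\mathbb C^N$. Define
$$\phi_T(A)=U(A\otimes I)U^*+V(A^T\otimes I)V^*.$$
Because $x^*J_{ij}\bar x=0$, the spaces $U(x\otimes\mathbb C^N)$ and $V(\bar x\otimes\mathbb C^N)$ are orthogonal. So $\phi_T$ is a $1$-preserver.

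Let $W$ intertwine $\phi_T$ and $\phi_{T'}$, and write $WU=U'L_1+V'L_2$. Since $W$ maps the range of $\phi_T(xx^*)$ into that of $\phi_{T'}(xx^*)$, we have
$$L_1(x\otimes\xi)\in x\otimes\mathbb C^{N'},\qquad L_2(x\otimes\xi)\in\bar x\otimes\mathbb C^{N'}.$$
A linear map on $\mathbb C^n$ that sends every $x$ into $\mathbb Cx$ is scalar. One that sends every $x$ into $\mathbb C\bar x$ is zero. Hence $WU=U'(I\otimes R)$ for some $R$. Likewise $WV=V'(I\otimes R')$ for some $R'$.

The same argument for $W^*$ gives $U'^*W=(I\otimes R)U^*$. Multiplying by $V$ yields $C'(I\otimes R')=(I\otimes R)C$. Thus $R'=R$ and $T_i'R=RT_i$, and it follows that $W=I_{2n}\otimes R$. Conversely, every such operator is an intertwiner.

### 7.2. The case $(n,k)=(4,2)$

The isomorphism $\operatorname{Spin}(6)\cong SU(4)$ identifies $\mathcal A$ linearly with $\bigwedge^2\mathbb R^6$, and $\mathcal G$ with the decomposable bivectors of norm one. Write a bivector as $\omega+y\wedge e_6$, with $\omega\in\bigwedge^2\mathbb R^5$ and $y\in\mathbb R^5$. On $\mathcal G$, the component $\omega$ is decomposable and $|\omega|^2+|y|^2=1$.

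We deform the Clifford map in the variable $\omega$ by Kuranishi's method.

**A differential graded algebra.** Let $\mathcal R=\bigoplus\mathcal R_j$ be the algebra of complex polynomial functions on the decomposable elements of $\bigwedge^2\mathbb R^5$. It is the Plücker ring of $\operatorname{Gr}(2,5)$, defined by five Pfaffians. Over the polynomial ring $\mathcal S$ in ten variables, it has the Buchsbaum–Eisenbud resolution [2]
$$0\to\mathcal S(-5)\to\mathcal S(-3)^5\to\mathcal S(-2)^5\to\mathcal S\to\mathcal R\to0.\tag{7.1}$$

Let $\gamma(\omega)=\sum_{\alpha=1}^{10}\omega_\alpha\gamma_\alpha$ be the self-adjoint Clifford map into $\mathrm{Cl}_{10}=M_{32}$. Let $\Gamma$ be the grading operator on $\mathbb C^{32}$. Put
$$\mathcal C^j=\mathcal R_j\otimes\mathrm{Cl}_{10}^{\,j\bmod2},\qquad \partial\eta=\gamma\eta-(-1)^j\eta\gamma\quad(\eta\in\mathcal C^j).$$
This is a differential graded algebra.

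Identify $\mathrm{Cl}_{10}$ with the exterior algebra. Then $\partial=2\sum\omega_\alpha\iota_\alpha$, where $\iota_\alpha$ is contraction, so $\partial$ is twice the Koszul differential. Its homology at $\mathcal R_j\otimes\bigwedge^i$ is $\operatorname{Tor}_i^{\mathcal S}(\mathcal R,\mathbb C)_{i+j}$. By (7.1), this is nonzero only for $(i,j)=(0,0),(1,1),(2,1),(3,2)$. Only terms with $i\equiv j\pmod2$ occur in $\mathcal C$. Therefore
$$H^0(\mathcal C)=\mathbb C\cdot1,\qquad\dim H^1(\mathcal C)=5,\qquad H^2(\mathcal C)=0.$$

Give each $\mathcal C^j$ the $L^2$ Hilbert–Schmidt inner product over the unit decomposable bivectors. Let $G$ be the Moore–Penrose inverse of $\partial$, and let $\mathsf H$ be the projection onto the harmonic elements. Then
$$\partial G+G\partial=1-\mathsf H,\qquad G^2=G\mathsf H=\mathsf HG=0.$$
Pointwise adjunction is antiunitary and satisfies $(\partial\eta)^*=(-1)^{j+1}\partial(\eta^*)$. Hence $G:\mathcal C^2\to\mathcal C^1$ preserves adjoints, and there are linearly independent self-adjoint harmonic elements $\eta_1,\eta_2\in\mathcal C^1$.

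Extend these maps to matrices over $\mathcal C$, normed by the supremum of the operator norm over unit decomposable $\omega$. In degrees at most three, $G$ is bounded independently of the matrix size. This holds because $G$ is a finite sum of maps of the form $\eta\mapsto\langle\eta(\omega_0)a,b\rangle\eta_0$.

**The deformation.** Fix a sufficiently small $\varepsilon>0$, independent of $N$, and put $\beta=\varepsilon(\eta_1\otimes T_1+\eta_2\otimes T_2)$. By the contraction principle, iteration from zero gives a self-adjoint solution $\delta=O(\varepsilon)$ of
$$\delta=\beta-G(\delta^2).$$
It satisfies $G\delta=0$ and $\mathsf H\delta=\beta$.

Put $E=\partial\delta+\delta^2$. Since $H^2(\mathcal C)=0$,
$$E=(1-\partial G)\delta^2=G\partial(\delta^2)=G(E\delta-\delta E).$$
For small $\varepsilon$ this forces $E=0$. Thus $(\gamma+\delta)(\omega)^2=|\omega|^2I$ for every decomposable $\omega$.

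Choose five anticommuting self-adjoint unitaries $\gamma_1',\dots,\gamma_5'$ on $\mathbb C^4$. The operator $\Gamma$ anticommutes with $\gamma+\delta$. Hence
$$F_T(\omega+y\wedge e_6)=(\gamma+\delta)(\omega)\otimes I_4+\Gamma\otimes I_N\otimes\sum_jy_j\gamma_j'$$
is a $2$-preserver, acting on a space of dimension $128N$.

**Intertwiners.** The operators $\Gamma\otimes\gamma_j'$ generate an algebra containing $I\otimes M_4$ and $\Gamma\otimes I$. So an intertwiner from $F_T$ to $F_{T'}$ has the form $W\otimes I_4$, where $W$ is a matrix over $\mathcal C^0$ and
$$\partial W=W\delta-\delta'W.$$
Write $W=1\otimes R+W_1$ with $W_1=G\partial W$. Since $G\delta=G\delta'=0$, we obtain
$$W_1=G(W_1\delta-\delta'W_1).$$
For small $\varepsilon$ this gives $W_1=0$. Hence $(1\otimes R)\delta=\delta'(1\otimes R)$. Applying $\mathsf H$ yields $RT_i=T_i'R$ for $i=1,2$.

Conversely, such an $R$ intertwines all the iterates that define $\delta$ and $\delta'$, and hence intertwines $F_T$ and $F_{T'}$. This proves Theorem C. ∎

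## References

1. P. Aniello and D. Chruściński, *Symmetry witnesses*, arXiv:1703.05546.
2. D. A. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).
3. L. Calixto, A. Moura and A. Savage, *Equivariant map queer Lie superalgebras*, arXiv:1412.5098.
4. S.-J. Cheng and W. Wang, *Dualities and Representations of Lie Superalgebras*, Graduate Studies in Mathematics 144, AMS, 2012.
5. L. Cui, W. Wu and W. Yuan, *ℝ-linear unitary preservers of C\*-algebras*, arXiv:2611.13822.
6. G. P. Gehér, *Wigner's theorem on Grassmann spaces*, J. Funct. Anal. 273 (2017).
7. M. Gorelik, *Shapovalov determinants of Q-type Lie superalgebras*, Int. Math. Res. Papers (2006).
8. L. Molnár, *Transformations on the set of all n-dimensional subspaces of a Hilbert space preserving principal angles*, Comm. Math. Phys. 217 (2001).
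9. M. Pankov, *Wigner's type theorem in terms of linear operators which send projections of a fixed rank to projections of other fixed rank*, arXiv:1804.08156.
10. L. Plevnik, *Linear preservers of rank k projections*, arXiv:2512.10645.
11. L. Plevnik and J. Rani, *Schatten isometries of Grassmann spaces*, arXiv:2611.19919.
12. A. N. Sergeev, *The centre of enveloping algebra for Lie superalgebra Q(n,ℂ)*, Lett. Math. Phys. 7 (1983).
13. A. N. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras Gl(n,m) and Q(n)*, Math. USSR-Sb. 51 (1985).
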